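\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{The number of modes of Gaussian kernel density estimators\\ in all dimensions and at all bandwidths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
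We determine to first order the number of modes of the Gaussian kernel density estimator with bandwidth $\beta^{-1/2}$ of $n$ standard Gaussian points in $\R^d$, for every $d\ge1$ and every sequence $\beta=\beta_n$. The results hold both in mean and in distribution. For $\log n\ll\beta\ll n^{2/d}$ the leading term is explicit, and we prove a central limit theorem. At polynomial bandwidths the count has order $(\beta\log\beta)^{d/2}$. This sharpens a theorem of Geshkovski, Rigollet and Sun for $d=1$ and disproves their conjecture for every $d\ge2$. We also locate the threshold for unimodality.

\medskip
\noindent\textbf{AMS classification.} 62G07, 60G60, 60G55, 60F05.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Setup and main result}

Fix $d\ge1$. Let $X_1,\dots,X_n$ be independent with law $\mathcal N(0,I_d)$, whose density we call $\varphi$. We study the number $M$ of modes (local maxima) in $\R^d$ of
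\[
\widehat P_n(x)=\frac1n\Big(\frac\beta{2\pi}\Big)^{d/2}\sum_{i=1}^n e^{-\frac\beta2|x-X_i|^2}.
\]
Modes in a fixed compact set, or for compactly supported data, were counted in \cite{MMF,Mam,KM}. For Gaussian data on the whole space, the best result we know is the following.

\begin{theorem}[Geshkovski, Rigollet and Sun \cite{GRS}]\label{thm:grs}
Let $d=1$ and $n^c\lesssim\beta\lesssim n^{2-c}$ for some $c>0$. Then $\E M\asymp\sqrt{\beta\log\beta}$. On average, only $o(\sqrt{\beta\log\beta})$ modes $x$ violate $2\log n-3\log\beta\le x^2\le2\log n-\log\beta$.
\end{theorem}

Those authors indicate that finer computations would give the constant and a wider range of $\beta$. They leave open the statement with high probability, and they conjecture the order $\sqrt{\beta^d\log\beta}$ in dimension $d$.

Our answer involves three limiting objects. First, let $G$ be the centered stationary Gaussian field on $\R^d$ with covariance $e^{-|z|^2/4}$, and let $H=\nabla^2G(0)$. By the Kac--Rice formula, the mean number of modes of $G$ per unit volume is
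\[
c_d=\pi^{-d/2}\,\E\big[|\det H|\mathbf 1\{H\prec0\}\big];\qquad\text{for example}\quad c_1=\frac{\sqrt{3/2}}{2\pi},\quad c_2=\frac1{4\sqrt3\,\pi}.
\]
Next, attach to a point process $\Pi$ the field
\begin{equation}\label{eq:F}
F(y)=\sum_{u\in\Pi}K(y-u),\qquad K(z)=e^{-|z|^2/2}.
\end{equation}
Let $\rho_d(\ell)$ be the mean number of modes of $F$ in $[0,1]^d$ when $\Pi$ is Poisson with constant intensity $\ell>0$. Let $\gamma_d(a)$ be the mean number of modes in $\R\times[0,1]^{d-1}$ when $\Pi$ is Poisson with intensity $e^{-az_1}$, $a>0$. We will see that both are positive and finite.

Let $\omega_d$ be the volume of the unit ball. We write $M\simeq m_n$ if $\E|M/m_n-1|\to0$. This implies both $\E M\sim m_n$ and $M/m_n\to1$ in probability.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\beta=\beta_n>0$ and $n\to\infty$.
\begin{enumerate}
\item Suppose $\beta\ll\log n$, and put
\[
\Lambda_n=\frac{\beta^{d/2+1}(\log n)^{d/2-2}\,n^{-1/\beta}}{2e\,\Gamma(d/2)}.
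\]
If $\Lambda_n\to\Lambda\in[0,\infty)$, then $M-1\Rightarrow\Poi(\Lambda)$ and $\E M\to1+\Lambda$. If $\Lambda_n\to\infty$, then $M\simeq\Lambda_n$.

\item Suppose $\beta/\log n\to b\in(0,\infty)$, and put $a_0=\sqrt{2/b}$. If $d\ge2$, then
\[
M\simeq d\,\omega_d\,(2b)^{(d-1)/2}\gamma_d(a_0)\,(\log n)^{d-1}.
\]
If $d=1$, then $\E M\to1+2\gamma_1(a_0)$ and $M\Rightarrow1+Z+Z'$. Here $Z,Z'$ are independent copies of the number of modes of \eqref{eq:F} for the Poisson process of intensity $e^{-a_0z}$.

\item Suppose $\log n\ll\beta\ll n^{2/d}$. Put $L=\log(n\beta^{-d/2})$ and $\Delta=\min\{L,\log(\beta/L)\}$. Then
\[
M\simeq c_dv_n,\qquad v_n:=\omega_d(2\beta)^{d/2}\big(L^{d/2}-(L-\Delta)^{d/2}\big).
\]
The expected number of modes outside the shell $\{2(L-\Delta)\le|x|^2\le2L\}$ is $o(v_n)$.

\item If $n\beta^{-d/2}\to\kappa\in(0,\infty)$, then $M\simeq\frac n\kappa\int_{\R^d}\rho_d(\kappa\varphi(x))\dd x$.

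\item If $\beta\gg n^{2/d}$, then $M\simeq n$.
\end{enumerate}
\end{theorem}

Every sequence $\beta_n$ has a subsequence covered by one of these cases. In particular $M\simeq\E M$ whenever $\E M\to\infty$. In the third case, which contains the range of Theorem~\ref{thm:grs}, we also find the fluctuations.

\begin{theorem}\label{thm:clt}
There is $\sigma_d\in(0,\infty)$ such that, whenever $\log n\ll\beta\ll n^{2/d}$,
\[
\Var M\sim\sigma_d^2v_n\qquad\text{and}\qquad\frac{M-\E M}{\sqrt{v_n}}\Rightarrow\mathcal N(0,\sigma_d^2).
\]
\end{theorem}

The next two statements follow from Theorem~\ref{thm:main} by substitution.

\begin{corollary}
If $\log\beta/\log n\to\eta\in(0,2/d)$, then
\[
M\simeq c_d\,\omega_d\Big[(2-d\eta)^{d/2}-\big(2-(d+2)\eta\big)_+^{d/2}\Big](\beta\log n)^{d/2}.
\]
Thus $M$ has order $(\beta\log\beta)^{d/2}$, and the conjecture of \cite{GRS} fails for every $d\ge2$. For $d=1$,
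\[
M\simeq\frac{\sqrt{3/2}}\pi\Big(\sqrt{2-\eta}-\sqrt{(2-3\eta)_+}\Big)\sqrt{\beta\log n}.
\]
\end{corollary}

\begin{corollary}
We have $\P(M=1)\to1$ if and only if $\beta\ll\log n$ and $\Lambda_n\to0$. For $d=1$ the second condition follows from the first. For $d\ge2$ and fixed $x\in\R$, if
\[
\frac{\log n}\beta=(d-1)\log\log n-\Big(\frac d2+1\Big)\log\log\log n+x+o(1),
\]
then $\P(M=1)\to\exp\big(-e^{-x}/(2e\,\Gamma(d/2)(d-1)^{d/2+1})\big)$.
\end{corollary}

\begin{remark}
At polynomial bandwidths the shell of Point 3 has thickness of order $\sqrt{\log n}$, as the belts of Theorem~\ref{thm:grs} do. Its outer surface has area of order $(\log n)^{(d-1)/2}$. This is the factor missing from the conjecture.
\end{remark}

\subsection{Motivation}

Mode counts underlie Silverman's test for multimodality \cite{Sil,MMF}. Hall and York \cite{HY} point out that, on the whole line, the critical bandwidth of this test is governed by extreme observations. Points 1 and 2 describe that effect for Gaussian data in any dimension. Modes are also the clusters found by mean shift, and they serve in \cite{GRS} as a model for the metastable clusters of self-attention dynamics. In these applications one observes a single sample, so it matters whether $M$ is close to its mean.

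For $d=1$, the mean number of extrema of \eqref{eq:F} at constant intensity, and its limit at high intensity, were studied by Bierm\'e and Desolneux \cite{BD}. Central limit theorems for critical points of Gaussian fields appear in \cite{Nic,ADD}. Our field is not stationary, and it is far from Gaussian in the tails of the data.

\subsection{Sketch of the proof}

The proof in \cite{GRS} combines the Kac--Rice formula with an Edgeworth expansion. In the tails it bounds the number of modes by the number of sample points. That bound fails for $d\ge2$, where a Gaussian mixture can have more modes than components \cite{CW}. We take a different route.

After rescaling by $\sqrt\beta$, the estimator is a multiple of \eqref{eq:F}. Near a given point, two numbers matter: the intensity $\ell$ of the rescaled sample and the slope $a$ of its logarithm. When $\ell$ is large and $a$ is small, $\nabla F$ has a drift of order $a\ell$ and noise of order $\sqrt\ell$. So $F$ should resemble $G$ where $1\ll\ell\ll a^{-2}$, and this region is essentially the shell of Point 3.

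The main step is Proposition~\ref{prop:moments}. It bounds all moments of the number of modes in a ball, however large or small $\ell$ is. A small-ball estimate shows that modes are quantitatively nondegenerate, by a Bulinskaya-type argument as in Nazarov and Sodin \cite{NS}. Such modes survive when $\nabla F$ is replaced by a Taylor polynomial, so B\'ezout's theorem counts them. This use of B\'ezout's theorem is that of Buhovsky et al.\ \cite{BPPSS}. Han, Shen and Wu \cite{HSW} recently combined a related bound with small-ball estimates to study the nonparametric maximum likelihood estimator.

The moment bound turns weak convergence of fields into convergence of expected counts. It also shows that regions where a mode is unlikely contribute little. The same nondegeneracy makes the count almost a function of nearby points. This property, known as stabilization \cite{PY}, gives the variance bound and the central limit theorem. For $\beta\ll\log n$, we show that extra modes correspond to sample points beyond an explicit radius.

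\subsection{Notation}

Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $d$ and on parameters declared fixed. The relation $f\ll g$ means $f/g\to0$, and $\Rightarrow$ denotes convergence in law. We write $B(y,r)$ for the closed ball, $|A|$ for the volume of a set, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. For an entire map $f$ we put
\[
[f]_y=\sup\{|f(y+z)|:z\in\mathbb C^d,\ |z|\le10\}.
\]
By Cauchy's estimates, $C[f]_y$ bounds the first two derivatives of $f$ on $B(y,4)$. We often use H\"older's inequality in the form $\|N\|_p\le\|N\|_q\,\P(N\ne0)^{1/p-1/q}$ for $p<q$.

\section{Counting modes in a ball}\label{sec:ball}

In this section $\Pi$ is either a Poisson process or a fixed number of iid points, with intensity $\lambda$, and $F$ is given by \eqref{eq:F}. Call $m$ a \emph{weak mode} if $\nabla F(m)=0$ and $\nabla^2F(m)\preceq0$. By convention there are none if $\Pi$ is empty.

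\subsection{Simple and crowded modes}

Put $R=20d$. A weak mode $m$ is \emph{crowded} if $B(m,R)$ contains at least two points of $\Pi$. It is \emph{simple} if this ball contains exactly one point, which we call its \emph{owner}. A point $u\in\Pi$ is \emph{isolated} if $\sum_{u'\ne u}e^{-|u'-u|^2/4}\le1/5$.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item Every weak mode is within distance $\sqrt d$ of $\Pi$, and hence is simple or crowded.
\item A simple mode is within distance $1/10$ of its owner. No point owns two simple modes.
\item Each isolated point $u$ has a local maximum of $F$ in $B(u,1)$, and these balls are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\R^d$, let $\pi_y$ be the law of a vector $\zeta$ that equals $u-y$ with probability $K(y-u)/F(y)$, for $u\in\Pi$. Then
\begin{equation}\label{eq:cov}
\nabla\log F(y)=\E_{\pi_y}\zeta,\qquad\nabla^2\log F(y)=\Cov_{\pi_y}(\zeta)-I_d.
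\end{equation}
At a weak mode $m$, the vector $\zeta$ is therefore centered and $\E|\zeta|^2\le d$. This gives Point 1.

Suppose $m$ is simple with owner $u$. Then $q:=\pi_m(|\zeta|>R)\le1/400$. Since $\zeta$ is centered,
\[
(1-q)|u-m|\le\E|\zeta|\mathbf 1\{|\zeta|>R\}\le d/R=1/20,
\]
so $|u-m|\le1/10$. Suppose that $u$ also owns $m'\ne m$. The function $F/K(\cdot-u)-1$ is a sum of exponentials of affine functions, so it is convex. It is at most $1/399$ at $m$ and $m'$, hence on the segment between them. Let $f$ be the restriction of $F$ to this segment, and let $v$ be its unit direction. With $h(s)=s^4-6s^2+3$, at a point $z$ of the segment we have
\[
f''''=\sum_{u'\in\Pi}K(z-u')\,h\big(v\cdot(z-u')\big)\ge K(z-u)\Big(2-\frac6{399}\Big)>0,
\]
because $h\ge-6$ on $\R$ and $h\ge2$ on $[-\frac1{10},\frac1{10}]$. So $f''$ is strictly convex. It is nonpositive at both ends, hence negative between them. This is impossible, since $f'$ vanishes at both ends.

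For Point 3, note that $K(z-u')\le e^{1/2}e^{-|u'-u|^2/4}$ when $|z-u|=1$. On that sphere, $F\le e^{-1/2}+e^{1/2}/5<1\le F(u)$. Finally, isolated points are more than $2$ apart.
\end{proof}

\subsection{A moment bound}

Fix $y\in\R^d$ and put $\ell=\lambda(y)>0$. In this subsection we assume that, for some $a\ge0$,
\begin{equation}\label{eq:reg}
-a(|z|+|z|^2)\le\log\frac{\lambda(y+z)}\ell\le a|z|\qquad\text{for all }z\in\R^d.
\end{equation}
Constants do not depend on $\ell$ or $a$. Set
\[
g=\frac{\nabla F}{\sqrt{1+\ell}},\qquad\Theta=e^{1+a^2}\big(1+a\sqrt\ell\big).
\]
Let $F_A$ denote the sum \eqref{eq:F} restricted to $\Pi\cap A$. The next two lemmas are proved in Section~\ref{sec:add}.

\begin{lemma}\label{lem:size}
For each Borel set $A$ there is a number $V_A$ such that
\[
\E\,[\nabla F_A-\E\nabla F_A]_y^p\le C_p\big(V_A^{p/2}+V_A\big)\qquad(p\ge2),
\]
where $V_{\R^d}\lesssim\min\{\E F(y),\,\ell e^{a^2/4+Ca}\}$ and $V_{B(y,r)^c}\lesssim\ell e^{a^2-r}$. Moreover $[\E\nabla F]_y\lesssim a\ell e^{a^2}$. In particular $\E[g]_y\lesssim\Theta$.
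\end{lemma}

\begin{lemma}\label{lem:small}
Let $\mathcal A(z)$ be the event that $\Pi$ has at least two points in $B(z,R+1)$, or at least one in $B(z,1/2)$. For $z\in B(y,3)$ and $\eps>0$,
\[
\P\big(\mathcal A(z),\ |g(z)|\le\eps\big)\lesssim e^{Ca}\eps^{d-1/4}.
\]
\end{lemma}

For $0<\delta<1$, let $\mathcal G_\delta$ be the event that $[g]_y\le1/\delta$ and that $Dg(m)\preceq-\delta I_d$ at every weak mode $m\in B(y,2)$.

\begin{lemma}\label{lem:good}
We have $\P(\mathcal G_\delta^c)\lesssim\Theta\,\delta^{1/(4d)}$.
\end{lemma}

\begin{proof}
We may assume $\delta\le1/8$. Put $W=\delta^{-1/(4d)}$. By Lemma~\ref{lem:size}, $\P([g]_y>W)\lesssim\Theta/W$.

Suppose that $[g]_y\le W$ and $\mathcal G_\delta$ fails. Then there are a weak mode $m\in B(y,2)$ and a unit vector $v$ with $|Dg(m)v|\le\delta$. The cylinder
\[
\{m+tv+h:\ |t|\le\delta,\ h\perp v,\ |h|\le\delta^2\}\subset B(m,1/4)
\]
has volume of order $\delta^{2d-1}$. At each of its points $z$, Taylor's formula gives $|g(z)|\le CW\delta^2$, and Lemma~\ref{lem:det} shows that $\mathcal A(z)$ holds. Apply Markov's inequality to the volume of the set of $z\in B(y,3)$ with these two properties. By Lemma~\ref{lem:small}, the present case has probability at most
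\[
Ce^{Ca}\delta^{1-2d}(W\delta^2)^{d-1/4}\le Ce^{Ca}W^d\delta^{1/2}\lesssim\Theta\,\delta^{1/4}.\qedhere
\]
\end{proof}

All intensities used below satisfy \eqref{eq:reg} at every point. Letting $\delta\to0$, we see that almost surely every weak mode is a nondegenerate local maximum. From now on we just say mode.

\begin{lemma}\label{lem:persist}
There is $c_*>0$ with the following property. Suppose that $\mathcal G_\delta$ holds and that $\tilde g:B(y,3)\to\R^d$ is $C^1$, with $|\tilde g-g|+\|D\tilde g-Dg\|\le c_*\delta^3$. Then there is an injection $m\mapsto\tilde m$ from the modes in $B(y,2)$ to the zeros of $\tilde g$, with $|\tilde m-m|\le\delta^2$ and $\|D\tilde g(\tilde m)-Dg(m)\|\le\delta/2$.
\end{lemma}

\begin{proof}
We have $\|D^2g\|\le C/\delta$ on $B(y,3)$. So for $r=c\delta^2$ with $c$ small, $\|Dg-Dg(m)\|\le\delta/4$ on $B(m,r)$. In particular $g$ is injective on this ball, and the modes in $B(y,2)$ are more than $r$ apart. If $c_*$ is small, the map $z\mapsto z-Dg(m)^{-1}\tilde g(z)$ is $\frac12$-Lipschitz on $B(m,r)$ and moves $m$ by at most $r/6$. It therefore has a fixed point $\tilde m\in B(m,r/3)$.
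\end{proof}

\begin{proposition}\label{prop:moments}
The number $N^*(y)$ of modes in $B(y,2)$ satisfies $\|N^*(y)\|_p\le C_p(\log\Theta)^d$ for every $p\ge1$.
\end{proposition}

\begin{proof}
Let $t\ge1$ and $\delta=e^{-t}$. On $\mathcal G_\delta$, the Taylor polynomial $\tilde g$ of $g$ at $y$ of degree $k$ is within $2^{-k}/\delta$ of $g$ on the complex ball of radius $5$. So Lemma~\ref{lem:persist} applies for some $k\le Ct$, and $\tilde g$ has at least $N^*(y)$ nondegenerate zeros. By B\'ezout's theorem, $d$ polynomials of degree at most $k$ in $d$ variables have at most $k^d$ nondegenerate common zeros. Hence
\[
\P\big(N^*(y)>(Ct)^d\big)\le\P(\mathcal G_\delta^c)\lesssim\Theta e^{-t/(4d)}.
\]
Integrating this tail bound gives the claim.
\end{proof}

\section{Local limits and fluctuations}

From now on the \emph{sample} is $\Pi=\{Y_1,\dots,Y_n\}$ with $Y_i=\sqrt\beta X_i$, so that $M$ is the number of modes of $F$. The \emph{Poissonized sample} is the Poisson process with the same intensity. In both models,
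\[
\ell=\lambda(y)=\frac{n\,e^{-|y|^2/(2\beta)}}{(2\pi\beta)^{d/2}},\qquad\mu(y):=\E F(y)=\frac{n\,e^{-|y|^2/(2+2\beta)}}{(1+\beta)^{d/2}},
\]
and \eqref{eq:reg} holds with $a=(1+|y|)/\beta$. We also put $\alpha=|\nabla\log\mu(y)|=|y|/(1+\beta)$. The quantities $\ell,a,\mu,\alpha,\Theta$ are functions of $y$.

Fix a radial Lipschitz function $\chi\ge0$, supported in $B(0,1)$, with $\int\chi=1$. Define
\[
N(y)=\sum_{m\text{ mode}}\chi(m-y),\qquad M_0=\int_{|y|\le3}N(y)\dd y.
\]
Then $M=\int N$ and $N\lesssim N^*$. Let $N^{\rm cr}$ be the part of $N$ due to crowded modes.

\subsection{Where modes are unlikely}

\begin{lemma}\label{lem:rare}
In both models, for all $\beta>0$ and $p\ge1$,
\begin{align}
\P(N(y)>0)&\lesssim e^{Ca}\ell,\qquad\P(N^{\rm cr}(y)>0)\lesssim e^{Ca}\ell^2,\label{eq:sparse}\\
\P(N(y)>0)&\le C_p\big(e^{2\alpha}/(\alpha^2\mu)\big)^p\qquad\text{if }|y|\ge3,\label{eq:drift}\\
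\P(M_0\ne1)&\le C_p\big((1+\beta)^2/\mu(0)\big)^p.\label{eq:center}
\end{align}
\end{lemma}

\begin{proof}
The events in \eqref{eq:sparse} require one point, respectively two points, in $B(y,R+1)$.

The other two bounds are trivial if $\mu(y)<1$, respectively $\mu(0)<1$. When $\mu(y)\ge1$, Lemma~\ref{lem:size} gives
\[
\big\|[\nabla F-\nabla\mu]_y\big\|_{2p}\le C_p\sqrt{\mu(y)}.
\]
If $|y|\ge3$, then $|\nabla\mu|\gtrsim\alpha\mu(y)e^{-\alpha}$ on $B(y,1)$. Markov's inequality yields \eqref{eq:drift}.

For \eqref{eq:center}, put $\eta=\mu(0)/(1+\beta)$. We have $\nabla^2\mu\preceq-c\eta I_d$ on $B(0,1/2)$, and $z\cdot\nabla\mu(z)\le-c\eta$ for $1/2\le|z|\le4$. If $[\nabla F-\nabla\mu]_0\le c'\eta$ with $c'$ small, then $F$ has the same properties with a smaller constant. It then has exactly one mode in $B(0,4)$. This mode lies in $B(0,1/2)$, so $M_0=1$. Markov's inequality completes the proof.
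\end{proof}

\subsection{Bounding the mean and the variance}\label{sec:var}

In this subsection $\beta\ge b_0\log n$ for a fixed $b_0>0$, and $n$ is large. Define the weight
\[
w(y)=\begin{cases}\ell^{1/10}&\text{if }\ell\le1,\\(1+a^2\ell)^{-d}&\text{if }\ell>1.\end{cases}
\]
Then $w\le1$ and $\int w\lesssim(\beta\log n)^{d/2}\lesssim\beta^d$.

\begin{lemma}\label{lem:env}
In both models, $\Theta\|N(y)\|_4\lesssim w(y)^2$ for $|y|\ge3$, and $\|M_0-1\|_2\lesssim\min\{1,\beta^2/\lambda(0)\}$.
\end{lemma}

\begin{proof}
We have $|y|^2/(2\beta)\le\log(n/\ell)$. If $\ell\le1$, it follows that $a^2\lesssim1+\beta^{-1}\log(1/\ell)$, and so
\begin{equation}\label{eq:theta}
\Theta\lesssim\ell^{-C/\beta}\qquad(\ell\le1).
\end{equation}
By Proposition~\ref{prop:moments} and \eqref{eq:sparse},
\[
\Theta\|N\|_4\le\Theta\|N\|_{40}\,\P(N>0)^{9/40}\lesssim\ell^{1/5}.
\]
If $\ell>1$ and $|y|\ge3$, then $\alpha\asymp a\lesssim1$, $\mu\ge\ell$ and $\Theta\asymp1+a\sqrt\ell$. By \eqref{eq:drift}, $\P(N>0)\le C_p(1+a^2\ell)^{-p}$ for all $p$, and we conclude with Proposition~\ref{prop:moments}. Finally, on $B(0,3)$ we have $\Theta\lesssim1+\sqrt{\lambda(0)}/\beta$ and $\mu(0)\asymp\lambda(0)$. The bound on $M_0$ follows in the same way from \eqref{eq:center}.
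\end{proof}

We compare the two models as follows. Let $D\subset\R^d$ satisfy $\int_D\lambda=pn$ with $p\le1/2$. Given the number $j$ of points in $D$, their law is the same in both models. So the restriction of the sample to $D$ has, with respect to that of the Poissonized sample, the density
\begin{equation}\label{eq:ratio}
\frac{\P(\operatorname{Bin}(n,p)=j)}{\P(\Poi(np)=j)}=\frac{\P(\Poi(n-np)=n-j)}{\P(\Poi(n)=n)}\le\frac{1+o(1)}{\sqrt{1-p}}\le2.
\end{equation}
The inequality follows from Stirling's formula and is uniform in $j$ and $p$.

For an integer $r\ge0$, let $N_r(y)$ be the conditional expectation of $N(y)$ given $\Pi\cap B(y,r)$ \emph{in the Poissonized model}. This is a function of $\Pi\cap B(y,r)$, so it can also be evaluated on the sample. Put $r_*=\lceil\log^2\beta\rceil$, and note that $r_*\ll\sqrt\beta$.

\begin{lemma}\label{lem:local}
For $|y|\ge3$ we have $\|N(y)-N_r(y)\|_4\lesssim w(y)e^{-cr}$. This holds for all $r$ in the Poissonized model, and for $r=r_*$ in the sample.
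\end{lemma}

\begin{proof}
Form $\Pi'$ by keeping $\Pi\cap B(y,r)$ and replacing the remaining points by an independent Poisson process of intensity $\lambda$ on $B(y,r)^c$. Use primes for the corresponding quantities. Then $N_r(y)=\E[N'(y)\mid\Pi]$, so it suffices to bound $\|N(y)-N'(y)\|_4$. By \eqref{eq:ratio}, the law of $\Pi'$ is at most twice that of the Poissonized sample. Lemma~\ref{lem:env} therefore gives the bound $Cw^2/\Theta$. This settles the case $r=0$.

For $r\ge1$, put $\delta=e^{-r/7}$. The removed and the added points have the same intensity, so Lemma~\ref{lem:size} gives $\E[g-g']_y^2\lesssim\Theta e^{-r}$. By Chebyshev's inequality and Lemma~\ref{lem:good}, outside an event of probability $C\Theta\delta^{1/(4d)}$ we may apply Lemma~\ref{lem:persist} both to $(g,g')$ and to $(g',g)$. The zeros it produces are modes, because their Hessians are negative definite. As $\chi$ is nonnegative and Lipschitz, we get $|N-N'|\lesssim\delta^2(N^*+N'^*)$ there. Proposition~\ref{prop:moments} now gives
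\[
\|N(y)-N'(y)\|_4\lesssim(\log\Theta)^d\Big(\delta^2+\big(\Theta\delta^{1/(4d)}\big)^{1/8}\Big)\lesssim\Theta e^{-cr}.
\]
Take the geometric mean of the two bounds.
\end{proof}

\begin{proposition}\label{prop:var}
For the sample and any Borel set $A\subset\{|y|\ge3\}$,
\[
\E\int_AN\lesssim\int_Aw,\qquad\Var\int_AN\lesssim\int_Aw+o(1).
\]
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:env}. For the second, consider first the Poissonized model, where $N_0=\E N$. The variables $D_j(y)=N_{j+1}(y)-N_j(y)$ are centered, and $\|D_j(y)\|_2\lesssim w(y)e^{-cj}$. Also $D_j(y)$ and $D_j(y')$ are independent if $|y-y'|>2j+2$. Hence $\|\int_AD_j\|_2^2\lesssim(j+1)^de^{-2cj}\int_Aw^2$. Summing the norms over $j\ge r$, or over $j<r$, we find in the Poissonized model that
\begin{equation}\label{eq:poisvar}
\Big\|\int_A(N-N_r)\Big\|_2^2\lesssim e^{-cr}\int_Aw,\qquad\Var\int_AN_r\lesssim\int_Aw.
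\end{equation}

For the sample, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:trunc}
\Big\|\int_A(N-N_{r_*})\Big\|_2\lesssim\beta^de^{-cr_*}\to0.
\end{equation}
Cut $\R^d$ into three parallel slabs $Q_1,Q_2,Q_3$, each of $\lambda$-mass $n/3$. Their $r_*$-neighborhoods have mass at most $n/2$. By \eqref{eq:ratio}, the variance of $\int_{A\cap Q_i}N_{r_*}$ in the sample is at most twice its Poissonized variance. Now use \eqref{eq:poisvar}.
\end{proof}

\subsection{The local limits}

Let $N_G$ be defined like $N$, using the modes of $G$. We use the standard facts \cite[Chapter 6]{AW} that the critical points of $G$ are almost surely nondegenerate and that, for $f=1$ or $f=G(z)^2$,
\begin{equation}\label{eq:KR}
\E[fN_G(0)]=\pi^{-d/2}\int\chi(m)\,\E\big[f\,|\det\nabla^2G(m)|\mathbf 1\{\nabla^2G(m)\prec0\}\bigm|\nabla G(m)=0\big]\dd m.
\end{equation}
In particular $\E N_G(0)=c_d$.

\begin{proposition}\label{prop:limit}
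Let $\beta\to\infty$, and evaluate $\ell$ and $a$ at points $y_n$. In both models, the process $N(y_n+\cdot)$ converges in law, locally uniformly, in each of the following cases.
\begin{enumerate}
\item If $\ell\to\infty$ and $a^2\ell\to0$, the limit is $N_G$.
\item If $\ell\to\ell_0\in(0,\infty)$ and $y_n/\beta\to v$, the limit is the process $N$ associated with the Poisson process of intensity $\ell_0e^{-v\cdot z}$. Two such sequences whose distance diverges converge jointly to independent limits.
\end{enumerate}
In both cases the means and covariances converge too.
\end{proposition}

\begin{proof}
In the first case $a\to0$. So $\lambda(y_n+u)/\ell\to1$, and this ratio is eventually dominated by $e^{|u|}$. The covariance of $\ell^{-1/2}F(y_n+\cdot)$ thus tends to
\[
\int K(z-u)K(z'-u)\dd u=\pi^{d/2}e^{-|z-z'|^2/4}.
\]
For the sample there is a correction $O(\ell/n)=O(\beta^{-d/2})$, which vanishes. The summands are $O(\ell^{-1/2})$, so Lindeberg's theorem gives the finite-dimensional limits of the centered field, and likewise of its gradient. Lemma~\ref{lem:size}, applied at $y_n+z$ for each fixed $z$, gives tightness and shows that $\ell^{-1/2}\E\nabla F\to0$. Hence $\ell^{-1/2}\nabla F(y_n+\cdot)\Rightarrow\pi^{d/4}\nabla G$ in $C^1_{\rm loc}$.

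In the second case, $\Pi-y_n$ restricted to any ball converges in total variation to the stated Poisson process. The same holds jointly for two balls far apart, with independent limits. By \eqref{eq:reg}, the points outside $B(y_n,r)$ contribute to $F(y_n+\cdot)$ a term whose expected $C^2$ norm on a fixed ball tends to $0$ as $r\to\infty$, uniformly in $n$. So $\nabla F(y_n+\cdot)$ converges in law in $C^1_{\rm loc}$.

In each case all weak modes of the limit are almost surely nondegenerate, by Lemma~\ref{lem:good} in the second case. The map from the gradient field to $N$ is continuous at such a field. Indeed, weak modes of nearby fields can only accumulate at weak modes of the limit, and near each of these there is exactly one. This proves convergence in law. Since $\Theta(y_n+z)$ stays bounded, Proposition~\ref{prop:moments} gives convergence of moments.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

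We begin with the main case.

\subsection{Proof of Point 3}\label{sec:p3}

Here $L\to\infty$, $\beta/L\to\infty$ and $\Delta\to\infty$. Put $s=|y|^2/(2\beta)$ and $s_0=L-\Delta$. For radial integrals, $\mathrm dy=\omega_d(2\beta)^{d/2}\nu(\mathrm ds)$, where $\nu([0,s])=s^{d/2}$. Moreover
\[
\ell=(2\pi)^{-d/2}e^{L-s},\qquad s/\beta\le a^2\lesssim(1+s)/\beta,\qquad\nu([s_0,L])\asymp\Delta L^{d/2-1}.
\]
In particular $v_n\to\infty$. Define the core of the shell by
\[
S=\{y:\ s_0+\sqrt\Delta\le s\le L-\sqrt\Delta\}.
\]
We claim that
\begin{equation}\label{eq:core}
|S|\sim v_n\qquad\text{and}\qquad\int_{S^c}w=o(v_n).
\end{equation}

The two removed intervals of length $\sqrt\Delta$ have $\nu$-measure $o(\Delta L^{d/2-1})$. This is clear if $s_0\ge L/2$. Otherwise $\Delta\asymp L$, and any subinterval of $[0,L]$ of length $\sqrt L$ has measure $o(L^{d/2})$. For $s\ge L$ we have $w\le e^{-(s-L)/10}$, whose $\nu$-integral is $O(L^{d/2-1})$.

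It remains to treat $s<s_0$. This region is empty unless $\Delta=\log(\beta/L)$, and then
\[
a^2\ell\gtrsim(s/L)\,e^{s_0-s}.
\]
Suppose $s_0\ge L/2$. On $[s_0/2,s_0]$ we have $w\lesssim e^{s-s_0}$, which contributes $O(L^{d/2-1})$. The interval $[0,s_0/2]$ contributes at most
\[
C\int_0^\infty\min\big\{1,(se^{L/4}/L)^{-d}\big\}\,\nu(\mathrm ds)\lesssim(Le^{-L/4})^{d/2}.
\]
Suppose instead $s_0<L/2$, so that $\Delta\asymp L$. Then $w\to0$ uniformly on $[1,s_0-\sqrt L]$, and the rest of $[0,s_0]$ has measure $o(L^{d/2})$. This proves \eqref{eq:core}.

On $S$ we have $\ell\gtrsim e^{\sqrt\Delta}$ and $a^2\ell\lesssim e^{-\sqrt\Delta}$. Proposition~\ref{prop:limit} applies to every sequence $y_n\in S$, so $\E N\to c_d$ uniformly on $S$. By Lemma~\ref{lem:env}, Proposition~\ref{prop:var} and \eqref{eq:core},
\[
\E\int_SN\sim c_dv_n,\qquad\Var\int_SN\lesssim v_n,\qquad\E\int_{S^c}N=o(v_n).
\]
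Hence $M\simeq c_dv_n$. Finally, $s$ varies by $o(1)$ on unit balls centered in $S$. So the number of modes outside $\{s_0\le s\le L\}$ is at most $\int_{S^c}N$. \qed

\subsection{Proof of Points 2 and 4}

The constants $\rho_d$ and $\gamma_d$ are positive by Lemma~\ref{lem:det}. Indeed, the Poisson processes defining them have isolated points with positive probability: a large ball can contain a single point near its center while the remaining points contribute little. Proposition~\ref{prop:moments} shows that $\rho_d$ is finite.

For Point 4, fix $x\in\R^d$ and put $y_n=\sqrt\beta x$. Then $\ell\to\kappa\varphi(x)$ and $y_n/\beta\to0$, so $\E N(y_n)\to\rho_d(\kappa\varphi(x))$. Also $w(\sqrt\beta x)\lesssim e^{-|x|^2/20}$. Lemma~\ref{lem:env}, dominated convergence and Proposition~\ref{prop:var} give
\[
\E M\sim\beta^{d/2}\int\rho_d(\kappa\varphi(x))\dd x,\qquad\Var M\lesssim\beta^{d/2}.
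\]
Since $\beta^{d/2}\sim n/\kappa$, this proves Point 4.

For Point 2, let $r_n$ be the radius at which $\lambda=1$. Then $r_n\sim\sqrt{2b}\,\log n$ and $r_n/\beta\to a_0$. Write $|y|=r_n+t$, so that $\log\ell=-t(|y|+r_n)/(2\beta)$. For $t\ge0$ this gives $\ell\le e^{-ct}$. For $t<0$ it gives $\ell\ge e^{c|t|}$, and we also have $a\gtrsim1/(1+|t|)$. In both cases
\begin{equation}\label{eq:layer}
w(y)\lesssim e^{-c|t|}.
\end{equation}
Let $N_\infty$ be the process $N$ for the Poisson intensity $e^{-a_0z_1}$. For fixed $t$, Proposition~\ref{prop:limit} gives $\E N((r_n+t)e_1)\to\E N_\infty(te_1)$. By invariance under translations orthogonal to $e_1$, the integral of this limit over $t\in\R$ is $\gamma_d(a_0)$. It is finite by \eqref{eq:layer}. Rotation invariance, dominated convergence and Proposition~\ref{prop:var} now yield
\[
\E(M-M_0)\sim d\,\omega_d\,r_n^{d-1}\gamma_d(a_0),\qquad\Var(M-M_0)\lesssim r_n^{d-1}.
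\]
Also $\|M_0-1\|_2\to0$ by Lemma~\ref{lem:env}. This proves the claim for $d\ge2$, and the convergence of the mean for $d=1$.

For $d=1$ and fixed $T$, the two integrals $\int_{-T}^TN(\pm(r_n+t))\dd t$ converge jointly to independent copies of $\int_{-T}^TN_\infty$. The rest of $M-M_0$ has mean $O(e^{-cT})$. Letting $T\to\infty$ gives $M\Rightarrow1+Z+Z'$. \qed

\subsection{Proof of Point 5}

Here $\ell\le\lambda(0)\to0$. By Proposition~\ref{prop:moments}, \eqref{eq:sparse} and \eqref{eq:theta},
\[
\E N^{\rm cr}(y)\le\|N(y)\|_4\,\P(N^{\rm cr}(y)>0)^{3/4}\lesssim\ell^{5/4}.
\]
So the expected number of crowded modes is $O(n\lambda(0)^{1/4})=o(n)$. By Lemma~\ref{lem:det} there are at most $n$ simple modes. Conversely, Markov's inequality shows that $Y_i$ fails to be isolated with probability $O(\lambda(0))$, and isolated points produce distinct modes. Hence $\E|M-n|=o(n)$. \qed

\subsection{Proof of Point 1}

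Put $\tau=\log n/(1+\beta)$, which tends to infinity. Write $t=t(y)=\log\mu(y)$ and $L'=\log\mu(0)\sim\log n$, so that $|y|^2=2(1+\beta)(L'-t)$. We split $\{|y|>3\}$ into
\[
I=\{|y|>3,\ t\ge\tau/5\}\qquad\text{and}\qquad O=\{t<\tau/5\}.
\]
On $I$ we have $\alpha^2\le2\tau$, so $e^{2\alpha}\le\mu^{1/4}$ for large $n$. We also have $\alpha^2\ge\mu^{-1/4}$ there: if $\mu\le\sqrt n$ then $\alpha^2\ge\tau/2$, and otherwise we use $\alpha\ge1/\log n$. Thus \eqref{eq:drift} and \eqref{eq:center} give, for every $p$,
\begin{equation}\label{eq:inner}
\P(N(y)>0)\le C_pe^{-pt}\quad(y\in I),\qquad\P(M_0\ne1)\lesssim n^{-1/2}.
\end{equation}
Outside $O$ we have
\begin{equation}\label{eq:crude}
|y|\lesssim\log n,\qquad\log\Theta\le\big(\log n/\min\{\beta,1\}\big)^C.
\end{equation}
In particular $\E|M_0-1|\to0$ when $\beta\ge(\log n)^{-2}$. By passing to subsequences, we may treat two cases separately.

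\subsubsection*{The case $\beta\le\sqrt{\log n}$}

Here $\Lambda_n\to0$, and we show that $\E|M-1|\to0$. Put $q=|y|^2/(2\beta)-\log n$. On $O$,
\[
q>\Big(1+\frac1\beta\Big)\Big(L'-\frac\tau5\Big)-\log n=\frac{4\log n}{5\beta}-O(\log\log n)\ge\frac{3\log n}{4\beta}\ge\frac34\sqrt{\log n}.
\]
It follows that $a^2\lesssim(q+\log n)/\beta\lesssim q^2/\log n+q=o(q^2)$ and $\ell\le q^{d/2}e^{-q}$. Proposition~\ref{prop:moments} and \eqref{eq:sparse} give $\|N(y)\|_2\lesssim e^{-q/10}$ on $O$. Integrating, we get $\|\int_ON\|_2\to0$.

If $\beta\ge(\log n)^{-2}$, then \eqref{eq:inner} and \eqref{eq:crude} give $\E\int_IN\le(\log n)^Ce^{-\tau/5}$. This tends to $0$ because $\tau\ge\frac12\sqrt{\log n}$, and we are done.

If $\beta<(\log n)^{-2}$, then \eqref{eq:crude} gives $\|M\|_2\le\beta^{-C}$. When all $|Y_i|<1$, the function $\log F$ is strictly concave by \eqref{eq:cov}, so $M=1$. Thus $\P(M\ne1)\lesssim ne^{-1/(4\beta)}\le e^{-1/(5\beta)}$. The Cauchy--Schwarz inequality gives $\E|M-1|\to0$.

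\subsubsection*{The case $\sqrt{\log n}\le\beta\ll\log n$}

Now $\tau\le\beta$ and $L'/\beta=\tau+O(1)$. With $U=\beta^{d/2}(\log n)^{d/2-1}$, we have
\begin{equation}\label{eq:scales}
\Lambda_n\asymp\frac{Ue^{-\tau}}\tau,\qquad\ell\asymp e^{-\tau+t+t/\beta},\qquad a^2\lesssim\tau+\frac{\max\{-t,0\}}\beta.
\end{equation}
For radial integrals, $\mathrm dy=C(1+\beta)^{d/2}(L'-t)^{d/2-1}\dd t$. Moreover $a^2\sim\alpha^2\sim2\tau$ uniformly for $|t|\le\tau$.

\emph{Step 1: only simple modes near $O$ matter.} On $I$ we have $\log\Theta\lesssim t$, so \eqref{eq:inner} gives $\E N\lesssim e^{-10t}$. On $O$, \eqref{eq:sparse} and \eqref{eq:scales} give
\[
\E N^{\rm cr}\le\|N\|_4\,\P(N^{\rm cr}>0)^{3/4}\le e^{-3\tau/2+3t/2+o(\tau+|t|)}.
\]
Therefore
\begin{equation}\label{eq:neg}
\E\int_IN+\E\int_ON^{\rm cr}\lesssim Ue^{-2\tau}+Ue^{-6\tau/5+o(\tau)}=o(\Lambda_n).
\end{equation}

\emph{Step 2: counting outliers.} Put $\theta_i=2e\tau\,\mu(Y_i)$ and $\xi_\theta=\#\{i:\theta_i\le\theta\}$. The condition $\theta_i\le\theta$ reads
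\[
\tfrac12|X_i|^2\ge T:=(1+1/\beta)\big(L'+\log(2e\tau/\theta)\big).
\]
Its probability is asymptotic to $T^{d/2-1}e^{-T}/\Gamma(d/2)$. Hence, uniformly for $|\log\theta|\le\tau$,
\begin{equation}\label{eq:xi}
\E\xi_\theta\sim\theta^{1+1/\beta}\Lambda_n.
\end{equation}
A simple mode that contributes to $\int_ON$ has its owner $Y_i$ within distance $2$ of $O$. So $t(Y_i)\le\tau/5+O(\sqrt\tau)$, and $\theta_i\le e^{\tau/4}$. Also $\E\xi_{1/\tau}=o(\Lambda_n)$. It remains to study the points with $1/\tau\le\theta_i\le e^{\tau/4}$.

\emph{Step 3: the field near an outlier.} Condition on $Y_i=y$ with $\theta_i$ in this range, and let $F^{(i)}=F-K(\cdot-y)$. Call $Y_i$ \emph{typical} if no other sample point lies in $B(y,2)$ and
\[
\big|\nabla F^{(i)}-(1-\tfrac1n)\nabla\mu\big|\le\mu(y)e^{-2\alpha}\qquad\text{on }B(y,1).
\]
Here $\ell\asymp\mu e^{-\tau}$ and $\tau^{-2}\lesssim\mu\le e^{\tau/4}$. By Lemma~\ref{lem:size} for the other $n-1$ points, the conditional probability that $Y_i$ is not typical is at most
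\[
C\ell e^{Ca}+C\ell\mu^{-2}e^{a^2/4+Ca+4\alpha}\le e^{-\tau/2+o(\tau)}.
\]
By \eqref{eq:xi}, the expected number of atypical points in the range is at most $\Lambda_ne^{-\tau/4+o(\tau)}$, which is $o(\Lambda_n)$.

Let $Y_i=y$ be typical and put $v=y/|y|$. The formula for $\mu$ gives, uniformly for $|z|\le1$,
\begin{equation}\label{eq:outlier}
\nabla F(y+z)=-zK(z)-\alpha\mu(y)\,e^{-\alpha z\cdot v}\big(v+o(1)\big),\qquad\alpha^2\mu(y)\sim\theta_i/e.
\end{equation}
Fix $\eps\in(0,1)$. If $\theta_i\le1-\eps$, then on the sphere $|z|=1/\alpha$ we have
\[
z\cdot\nabla F(y+z)\le\alpha^{-2}\big(-1+\theta_i+o(1)\big)<0.
\]
So there is a mode in $B(y,1/\alpha)$. These modes are distinct for distinct typical points, and they lie outside $B(0,4)$.

Conversely, suppose that $y$ owns a simple mode $y+z$. Then \eqref{eq:outlier} forces $z=-|z|(v+o(1))$. With $h=\alpha|z|$ it also gives $h\ge(1-o(1))\,\alpha^2\mu(y)\,e^{(1-o(1))h}$. Since $\sup_{h>0}he^{-h}=1/e$, we get $\theta_i\le1+o(1)$.

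\emph{Step 4: conclusion.} Each point owns at most one simple mode. Combining Step 3 with \eqref{eq:neg} and $\E|M_0-1|\to0$, we obtain
\[
\xi_{1-\eps}-\mathcal E\le M-1\le\xi_{1+\eps}+\mathcal E,\qquad\text{where }\mathcal E\ge0\text{ and }\E\mathcal E=o(1+\Lambda_n).
\]
As $\eps$ is arbitrary, \eqref{eq:xi} gives $\E|M-1-\xi_1|=o(1+\Lambda_n)$. The variable $\xi_1$ is binomial with $n$ trials and mean $(1+o(1))\Lambda_n$. Point 1 follows. \qed

\section{Proof of Theorem \ref{thm:clt}}

Let $S$ be the core defined in Section~\ref{sec:p3}. We work first in the Poissonized model, and we put
\[
Z=v_n^{-1/2}\int_S(N-\E N),\qquad Z_r=v_n^{-1/2}\int_S(N_r-\E N).
\]
By \eqref{eq:poisvar}, $\|Z-Z_r\|_2\lesssim e^{-cr}$.

Lemma~\ref{lem:local} with $r=\lfloor|z|/3\rfloor$ shows that $|\Cov(N(y),N(y+z))|\lesssim e^{-c|z|}$ whenever $y,y+z\in S$. For fixed $z$, Proposition~\ref{prop:limit} shows that this covariance tends to $\Cov(N_G(0),N_G(z))$, uniformly in $y\in S$. The set $S$ is a spherical shell of width at least $c\Delta\sqrt{\beta/L}$, which diverges. Hence $|S\cap(S-z)|\sim|S|\sim v_n$, and $S$ meets $O(v_n)$ unit lattice cubes. By dominated convergence,
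\[
\Var Z\to\sigma_d^2:=\int_{\R^d}\Cov\big(N_G(0),N_G(z)\big)\dd z,
\]
and the integral converges absolutely. The next lemma is proved in Section~\ref{sec:add}.

\begin{lemma}\label{lem:pos}
We have $\sigma_d^2\ge(2\pi)^{d/2}d^2c_d^2/32>0$.
\end{lemma}

We use the following normal approximation \cite[Section 3]{Ross}. Let $U_j$ be centered variables with a dependency graph of degree less than $D$, and let their sum have variance $\varsigma^2$. Then the Wasserstein distance between $\varsigma^{-1}\sum U_j$ and $\mathcal N(0,1)$ is at most
\[
CD^2\varsigma^{-3}\sum\E|U_j|^3+CD^{3/2}\varsigma^{-2}\Big(\sum\E U_j^4\Big)^{1/2}.
\]
Fix a large $r$, and let the $U_j$ be the integrals of $N_r-\E N$ over the intersections of $S$ with unit lattice cubes. There are $O(v_n)$ of them, their fourth moments are bounded, $D=O(r^d)$, and $\varsigma^2\asymp v_n$. So the distance tends to $0$. Letting $r\to\infty$ gives $Z\Rightarrow\mathcal N(0,\sigma_d^2)$. Therefore $Z_{r_*}\Rightarrow\mathcal N(0,\sigma_d^2)$ and $\E Z_{r_*}^2\to\sigma_d^2$. In particular $Z_{r_*}^2$ is uniformly integrable.

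We now return to the sample, keeping the Poissonized centering in $Z_{r_*}$. This variable depends only on the points within distance $r_*$ of $S$. All of them satisfy $|y|^2/(2\beta)\ge\sqrt\Delta/2$, a region of $\lambda$-mass $o(n)$. On that region the density \eqref{eq:ratio} is at most $1+o(1)$, so the two models are at total variation distance $o(1)$ there. Thus, in the sample, $Z_{r_*}$ has the same limit law and its square is still uniformly integrable. Its mean tends to $0$ and its variance to $\sigma_d^2$.

Finally, $M-\int_SN_{r_*}$ has variance $o(v_n)$, by Lemma~\ref{lem:env}, Proposition~\ref{prop:var}, \eqref{eq:trunc} and \eqref{eq:core}. The theorem follows. \qed

\section{Additional proofs}\label{sec:add}

\subsection{Proof of Lemma \ref{lem:size}}

Take $y=0$, and put
\[
k(u)=(1+|u|)\,e^{-(|u|-11)_+^2/2},\qquad V_A=\int_Ak^2\lambda.
\]
For complex $z$ with $|z|\le11$, we have $|\nabla K(z-u)|\lesssim k(u)$. Rosenthal's inequality states that independent centered variables satisfy
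\[
\E\Big|\sum U_i\Big|^p\le C_p\Big(\big(\sum\E|U_i|^2\big)^{p/2}+\sum\E|U_i|^p\Big).
\]
It extends to Poisson sums by approximation. Since $k$ is bounded, it gives
\[
\E|\nabla F_A(z)-\E\nabla F_A(z)|^p\le C_p\big(V_A^{p/2}+V_A\big)\qquad(|z|\le11).
\]
For holomorphic $f$, the sub-mean value inequality bounds $[f]_0^p$ by $C$ times the integral of $|f|^p$ over the complex ball of radius $11$. This proves the moment bound.

The estimates on $V_A$ follow from $k^2\lesssim K$, from $\lambda(u)\le\ell e^{a|u|}$, and from
\[
\int k(u)^2e^{b|u|}\dd u\lesssim e^{b^2/4+Cb},
\]
which we use with $b=a$ and $b=a+1$. Lastly, $\int\nabla K(z-u)\dd u=0$, and \eqref{eq:reg} gives $|\lambda(u)-\ell|\le a\ell(|u|+|u|^2)e^{a|u|}$. Hence
\[
[\E\nabla F]_0\lesssim a\ell\int k(u)(|u|+|u|^2)e^{a|u|}\dd u\lesssim a\ell e^{a^2}.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:small}}

Condition on the points outside $D=B(z,R+1)$ and on the number $j$ of points inside. Then
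\[
\nabla F(z)=\text{const}+\sum_{i\le j}\psi(\zeta_i),\qquad\psi(u)=uK(u).
\]
The $\zeta_i$ are iid on $B(0,R+1)$. By \eqref{eq:reg}, their density is within a factor $Q=e^{Ca}$ of the uniform one. Let $f$ be the density of $\psi(\zeta_1)$, and let $f_0$ be the same density for uniform $\zeta_1$. Then $f_0/Q\le f\le Qf_0$.

The map $\psi$ is injective on each of $\{|u|<1\}$ and $\{|u|>1\}$, and its Jacobian is $K(u)^d(1-|u|^2)$. So for $1\le q<2$,
\[
\int f_0^q\lesssim\int_{|u|\le R+1}\big|1-|u|^2\big|^{1-q}\dd u<\infty.
\]
We bound the conditional probability of $\mathcal A(z)\cap\{|\nabla F(z)|\le\eta\}$. It is zero if $j=0$.

If $j=1$, the event requires $|\zeta_1|\le1/2$. The Jacobian is bounded below there, so the probability is $O(Q\eta^d)$.

If $j=2$, Young's inequality with $q=8d/(4d+1)$ gives $\|f*f\|_{L^{4d}}\lesssim Q^2$. By H\"older's inequality the probability is $O(Q^2\eta^{d-1/4})$.

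If $j\ge3$, we use characteristic functions. The Hausdorff--Young inequality gives $\|\hat f\|_{L^3}\lesssim\|f\|_{L^{3/2}}\lesssim Q$. Also
\[
1-|\hat f(\xi)|^2=\iint\big(1-\cos(\xi\cdot(v-v'))\big)f(v)f(v')\dd v\dd v'\ge\frac{1-|\hat f_0(\xi)|^2}{Q^2}\gtrsim\frac{\min\{|\xi|^2,1\}}{Q^2},
\]
since $f_0$ is a fixed probability density. So the density of the sum is at most
\[
\int|\hat f|^j\le\int_{|\xi|\le1}e^{-cj|\xi|^2/Q^2}\dd\xi+CQ^3e^{-c(j-3)/Q^2}\lesssim Q^{d+3}j^{-d/2}.
\]

Probabilities are at most $1$, so in every case we obtain the bound $CQ^{d+3}(\eta/\sqrt{1+j})^{d-1/4}$. The variable $j$ is binomial or Poisson, with $\E j\gtrsim\ell/Q$. For both laws,
\[
\E\frac1{(j+1)\cdots(j+d)}\le(\E j)^{-d}.
\]
By Jensen's inequality, $\E(1+j)^{-(d-1/4)/2}\lesssim\big(Q/(1+\ell)\big)^{(d-1/4)/2}$. Now take $\eta=\eps\sqrt{1+\ell}$. \qed

\subsection{Proof of Lemma \ref{lem:pos}}

We correlate the count with $\int G^2$. This is a form of the second-chaos lower bound used in \cite{Nic,Gass}.

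Let $J=(\nabla G(0),H)$. Its two components are independent nondegenerate Gaussian vectors, of dimensions $d$ and $k=d(d+1)/2$. Write $\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$ for its covariance, and put $h(z)=\Cov(J,G(z))$. Gaussian regression gives
\[
\E[G(z)^2-1\mid J]=\big(h(z)^\top\Sigma^{-1}J\big)^2-h(z)^\top\Sigma^{-1}h(z).
\]
The convolution of $e^{-|z|^2/4}$ with itself is $(2\pi)^{d/2}e^{-|z|^2/8}$. Up to the constant factor, this is the covariance of $G(\cdot/\sqrt2)$. Therefore
\[
\int hh^\top=(2\pi)^{d/2}\operatorname{diag}(\Sigma_1/2,\Sigma_2/4).
\]
At $\nabla G(0)=0$ we obtain
\[
\int\E[G(z)^2-1\mid J]\dd z=(2\pi)^{d/2}\Big(-\frac d2+\frac{H^\top\Sigma_2^{-1}H-k}4\Big).
\]
The weight $|\det H|\mathbf 1\{H\prec0\}$ is positively homogeneous of degree $d$. In polar coordinates, one sees that the weighted mean of $H^\top\Sigma_2^{-1}H$ is $k+d$. Thus \eqref{eq:KR} and stationarity give
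\[
\int\Cov\big(N_G(0),G(z)^2\big)\dd z=-\frac d4(2\pi)^{d/2}c_d,
\]
and the integral converges absolutely. Also $\int\Cov(G(0)^2,G(z)^2)\dd z=2(2\pi)^{d/2}$. Apply the Cauchy--Schwarz inequality to the covariance of $\int_{B(0,T)}N_G$ and $\int_{B(0,T)}G^2$, normalize by the volume, and let $T\to\infty$. This gives
\[
\frac{d^2}{16}(2\pi)^dc_d^2\le2(2\pi)^{d/2}\sigma_d^2.\tag*{\qed}
\]

\section{Concluding remarks}

Theorem~\ref{thm:main} gives the first-order behavior of the number of modes for Gaussian data, in every fixed dimension and at every bandwidth. We have no closed form for $\rho_d$, $\gamma_d$ or $\sigma_d$. The central limit theorem is proved only for $\log n\ll\beta\ll n^{2/d}$, and it is centered at $\E M$. Centering at an explicit quantity would require lower-order terms of the mean.

The questions raised in \cite{GRS} about other densities and about the sphere are not treated here. Section~\ref{sec:ball} uses the sampling density only through \eqref{eq:reg}, so it applies, for instance, to every density with a Lipschitz logarithm.

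\end{document}
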